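# Singular values of L-matrices, Green kernels and canonical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every singular value of an L-matrix, and of an integral operator with kernel $\varphi(\max(x,y))$, up to an absolute constant and a factor two in the index. We characterize membership in the Schatten class $S_p$, $0<p\le1$, by an explicit dyadic series. This solves a problem left open by Aleksandrov, Janson, Peller and Rochberg. We then treat semiseparable kernels of arbitrary order. As a consequence we obtain a discreteness criterion and two-sided eigenvalue estimates for canonical systems of arbitrary even dimension.

## 1. Introduction

For a bounded operator $T$, let $s_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}$ and $\|T\|_p^p=\sum_n s_n(T)^p$. An unbounded operator has infinite norms. For a matrix $M$, $|M|$ is its Hilbert–Schmidt norm. We identify a kernel with its operator, initially defined as a form on compactly supported functions.

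### 1.1. Known results

An *L-matrix* is a matrix $(a_{\max(i,j)})_{i,j\ge0}$. Štampach [S] found the spectrum when $a_n=1/(n+\nu)$. For general $a$ he showed that $\sum\sqrt n\,|a_n|<\infty$ is sufficient, but not necessary, for the trace class.

Up to a zero summand, an L-matrix is the operator $Q_\varphi$ on $L^2(0,\infty)$ with kernel $\varphi(\max(x,y))$, where $\varphi=a_n$ on $[n,n+1)$. The operators $Q_\varphi$ also represent the resolvents of indefinite strings [EK], which correspond to $2\times2$ canonical systems. The best previous results known to me are the following.

* Aleksandrov, Janson, Peller and Rochberg [AJPR] characterized $Q_\varphi\in S_p$ for $p>1$. For $p\le1$ they obtained necessary conditions and sufficient conditions, and left the characterization open.
* For real $2\times2$ canonical systems, Romanov and Woracek [RW] characterized discreteness of the spectrum and $S_p$ resolvents for $p>1$.
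* For the same systems, Langer, Reiffenstein and Woracek [LRW] determined a Stieltjes transform of the eigenvalue counting function up to constants. This gives an $S_p$ criterion for $p<2$, and in principle one for $Q_\varphi$. Their formula involves implicitly defined functions and, as they note, is hard to evaluate. In the limit circle case they also give a simpler interval count, accurate up to a factor $\log r$. See [ReW] for a survey.
* Boundedness of Volterra operators with kernels of rank one is settled by Muckenhoupt's theorem [M]. Rychkov [R] treated polynomial kernels of higher rank under a doubling condition.

This paper adds three things: estimates of individual singular values rather than averages, an explicit dyadic criterion for $p\le1$, and a theory in every dimension. We do not seek sharp constants.

### 1.2. Kernels of order one

Let $\alpha,\beta:(0,b)\to\mathbb C^m$ satisfy $\beta\in L^2(0,t)$ and $\alpha\in L^2(t,b)$ for all $0<t<b$. Put
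$$
G(x,y)=\begin{cases}\alpha(x)\beta(y)^T,&y<x,\\ \beta(x)\alpha(y)^T,&x<y.\end{cases}\tag{1}
$$
Let $\mu(x)=\int_0^x|\beta|^2$. For an interval $J$ with compact closure in $(0,\infty)$, set $\hat J=\mu^{-1}(J)$ and
$$
\Delta(J)^2=|J|\int_{\hat J}|\alpha|^2-\Big|\int_{\hat J}\beta^*\alpha\Big|^2 .
$$
The operator $Q_\varphi$ is the case $\beta=1$, $\alpha=\varphi$; the condition $\varphi\in L^2(t,\infty)$ is necessary for its boundedness [AJPR]. In this case $\hat J=J$ and
$$
\Delta(J)^2=\tfrac12\iint_{J\times J}|\varphi(x)-\varphi(y)|^2\,dx\,dy .
$$

Define
$$
\delta_n=\sup\ \min_{1\le j\le n}\Delta(J_j),
$$
where the supremum is over open intervals $J_1,\dots,J_n$ whose concentric triples $3J_j$ are disjoint subsets of $(0,\infty)$. Let $W_k=[2^k,2^{k+1})$. Let $\mathcal D$ be the family of dyadic intervals $[q2^l,(q+1)2^l)$ with integers $q\ge1$ and $l\in\mathbb Z$.

**Theorem A.** *Let $G$ be given by (1).*

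*(i) $G$ is bounded if and only if $\delta_1<\infty$. In that case, with an absolute constant $C$,*
$$
C^{-1}s_{2n-1}(G)\le\delta_n\le C\,s_n(G)\qquad(n\ge1).
$$

*(ii) For $0<p\le1$, with constants depending only on $p$,*
$$
\|G\|_p^p\asymp\sum_{k\in\mathbb Z}\Big(2^k\int_{\hat W_k}|\alpha|^2\Big)^{p/2}+\sum_{J\in\mathcal D}\Delta(J)^p .\tag{2}
$$

For $Q_\varphi$ and $p>1$, finiteness of the first sum in (2) is the criterion of [AJPR]. The second sum is exactly what must be added when $p\le1$. In particular, $Q_\varphi\in S_p$ implies $Q_{F\circ\varphi}\in S_p$ for every Lipschitz function $F$ with $F(0)=0$.

Taking $\varphi$ to be a step function gives the following.

**Corollary.** *For every complex L-matrix $L$ and $0<p\le1$,*
$$
\|L\|_p^p\asymp|a_0|^p+\sum_{k\ge0}\Big(2^k\!\!\sum_{2^k\le n<2^{k+1}}\!\!|a_n|^2\Big)^{p/2}+\sum_{l,q\ge1}\Big(\sum_{q2^l\le i<j<(q+1)2^l}\!\!|a_i-a_j|^2\Big)^{p/2}.
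$$

For example, $a_n=O(n^{-1}\log^{-\sigma}n)$ with $\sigma>2$ implies $L\in S_1$. This is sharp: if $a_n=(-1)^nn^{-1}\log^{-\sigma}n$ for $n\ge2$, then the blocks in $W_k$ contribute $\asymp k^{1-\sigma}$ to the last sum when $p=1$.

### 1.3. Kernels of arbitrary order

A kernel on $(a,b)$ is *semiseparable of order $d$* if
$$
G(x,y)=\begin{cases}A_1(x)^*B_1(y),&y<x,\\ A_2(x)^*B_2(y),&x<y,\end{cases}\qquad A_i,B_i\in L^2_{\rm loc}\big((a,b);\mathbb C^{d\times m}\big).
$$
Green's functions of systems of ordinary differential equations have this form. Put
$$
\gamma(G,t)^2=\iint_{\min(x,y)<t<\max(x,y)}|G(x,y)|^2\,dx\,dy,\qquad \gamma(G)=\sup_t\gamma(G,t).
$$

Let $G_I$ be the restriction of the kernel to $I\times I$. For a compact interval $I\subset(a,b)$, let $\Pi_I$ and $\Pi_I'$ be the orthogonal projections of $L^2(I)$ onto $\{f:\int_IB_1f=0\}$ and $\{g:\int_IA_2g=0\}$. Thus
$$
\Pi_If=f-B_1^*\Big(\int_IB_1B_1^*\Big)^{+}\int_IB_1f,
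$$
where $+$ denotes the Moore–Penrose inverse. So $G_I^\circ=\Pi_I'G_I\Pi_I$ has an explicit kernel. Define
$$
\rho_n=\sup\ \min_{1\le j\le n}\gamma(G_{I_j}^\circ),
$$
where the supremum is over disjoint compact intervals $I_1,\dots,I_n$.

**Theorem B.** *Let $G$ be semiseparable of order $d$.*

*(i) $(2d)^{-1/2}\gamma(G)\le\|G\|\le6d\,\gamma(G)$.*

*(ii) $G$ is compact if and only if $\gamma(G,t)$ is finite for all $t$ and tends to $0$ as $t\to a$ and as $t\to b$.*

*(iii) If $G$ is bounded, then $(18d)^{-1}s_{2dn+1}(G)\le\rho_n\le\sqrt{6d}\,s_n(G)$ for all $n\ge1$.*

For *Volterra* kernels, meaning those that vanish for $x<y$, the projections can be dropped at the price of a logarithmic average. Put $N_T(r)=\sum_n\log^+(rs_n(T))$. For a function $w\ge0$ of intervals, let
$$
V_w(r)=\sup\sum_j\log^+\big(r\,w(I_j)\big),
$$
where the supremum is over finite families of disjoint open intervals. Let $\kappa_w(r)$ be the maximal number of disjoint open intervals with $w(I)\ge1/r$.

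**Theorem C.** *Let $T$ be a compact Volterra operator, semiseparable of order $d$, and let $w(I)=\gamma(T_I)$. Then*
$$
V_w\big(r/\sqrt d\,\big)\le N_T(r)\le d\log(30d)\,V_w(9dr)\qquad(r>0).
$$
*For every $0<p<\infty$, with constants depending only on $p$ and $d$,*
$$
\|T\|_p^p\asymp\int_0^\infty\kappa_w(r)\,r^{-p-1}\,dr .
$$

### 1.4. Canonical systems

Consider on $(0,b)$ the system
$$
y'=z\mathsf JHy,\qquad \mathsf J=\begin{pmatrix}0&-I_d\\ I_d&0\end{pmatrix},\qquad H=\begin{pmatrix}H_{11}&H_{12}\\ H_{21}&H_{22}\end{pmatrix}\ge0,\qquad y=\begin{pmatrix}y_1\\y_2\end{pmatrix}.
$$
The complex matrix function $H$ is assumed integrable on $(0,t)$ for each $t<b$, and *definite*: $\int_0^tH$ is invertible for some $t$. The system has *discrete spectrum* if it has a self-adjoint realization with compact resolvent. A constant matrix $S$ with $S^*\mathsf JS=\mathsf J$ transforms $H$ into the equivalent Hamiltonian $S^*HS$.

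**Theorem D.** *(i) If the spectrum is discrete, then $H_{11}\in L^1(0,b)$ after such a transformation. When $H_{11}\in L^1(0,b)$, the spectrum is discrete if and only if*
$$
\lim_{t\to b}\ \operatorname{tr}\Big(\int_t^bH_{11}\cdot\int_0^tH_{22}\Big)=0.\tag{3}
$$

*Assume now $H_{11}\in L^1$ and (3). Let $\lambda_n$ be the eigenvalues for the boundary conditions $y_1(0)=y_2(b)=0$, ordered by modulus.*

*(ii) Write $H^{1/2}=\binom AB$ with $d\times2d$ blocks. Then $|\lambda_n|^{-1}=s_n(G)$, where*
$$
G(x,y)=A(x)^*B(y)\quad(y<x),\qquad G(x,y)=B(x)^*A(y)\quad(x<y).\tag{4}
$$
*Thus Theorem B(iii) estimates the eigenvalues from both sides.*

*(iii) For $1<p<\infty$, $\sum|\lambda_n|^{-p}<\infty$ if and only if $\int_0^\infty\kappa_w(r)r^{-p-1}dr<\infty$, where*
$$
w\big((s,u)\big)^2=\sup_{s<t<u}\operatorname{tr}\Big(\int_t^uH_{11}\cdot\int_s^tH_{22}\Big).
$$

*(iv) Suppose $H\in L^1(0,b)$. Put $\Omega_I=\int_IH$ and $w(I)^2=\operatorname{tr}(\Omega_I\mathsf J^*\Omega_I\mathsf J)$. With this $w$, the criterion in (iii) holds for every $p>0$. Moreover, as $r\to\infty$,*
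$$
V_w(r/C_d)-O(\log r)\le\sum_n\log^+\frac r{|\lambda_n|}\le C_dV_w(C_dr)+O(\log r).
$$

For a real $2\times2$ system, (4) has the form (1) with $\alpha=H^{1/2}e_1$ and $\beta=H^{1/2}e_2$. Here $|\alpha|^2=H_{11}$, $\mu(x)=\int_0^xH_{22}$, and
$$
\Delta(J)^2=\det\int_{\hat J}H\qquad\text{for }J\subset(0,\mu(b)).
$$
Theorem A therefore estimates every eigenvalue, in both the limit point and limit circle cases. It also characterizes trace class resolvents by a plain series of determinants.

## 2. Three lemmas

The first lemma is Gallai's classical observation on intervals.

**Lemma 1.** *If a family of compact intervals has no $n$ disjoint members, then some set of at most $n-1$ points meets every member.*

*Proof.* For $n=1$ the family is empty. For a nonempty family, let $t$ be the infimum of the right endpoints. Every member either contains $t$ or lies strictly to its right. Any $n-1$ disjoint members of the second kind would be disjoint from a member whose right endpoint is close to $t$. So there are no such $n-1$ members, and induction applies. ∎

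**Lemma 2.** *If $T$ is a compact Volterra operator and $I_1,\dots,I_n$ are disjoint intervals, then*
$$
\sum_j\log^+(r\|T_{I_j}\|)\le N_T(r).
$$

*Proof.* Discard the intervals with $r\|T_{I_j}\|\le1$, and number the others from left to right. Choose unit vectors $f_j,g_j$ supported in $I_j$ with $\langle Tf_j,g_j\rangle=\|T_{I_j}\|$. The matrix $(\langle Tf_j,g_i\rangle)$ is triangular, and its singular values are at most those of $T$. Taking determinants gives $\prod_j\|T_{I_j}\|\le\prod_js_j(T)$. ∎

We will use Lemma 2 together with the identity
$$
\int_0^\infty N_T(r)\,r^{-p-1}dr=p^{-2}\|T\|_p^p.\tag{5}
$$

The next lemma is a matrix form of Muckenhoupt's inequality. Its proof adapts the "Bellman function with a parameter" of Nazarov, Pisier, Treil and Volberg [NPTV], as used by Culiuc and Treil [CT].

**Lemma 3.** *If $T$ has kernel $A(x)^*B(y)\mathbf 1_{y<x}$ of order $d$, then $\|T\|\le3d\,\gamma(T)$.*

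*Proof.* It suffices to work on a compact interval $[s,u]$ and to assume $\gamma(T)\le1$. Put
$$
P(t)=\int_s^tBB^*,\qquad R(t)=\int_t^uAA^*,\qquad\Phi(t)=\int_s^tBf .
$$
The matrix $PR$ has nonnegative eigenvalues, and $\operatorname{tr}PR=\gamma(T,t)^2\le1$.

For $\theta>0$ let $M=(1+\theta PR)^{-1}$ and $X=\theta RM$. The matrix $X$ is Hermitian, and $1-\theta RMP=M^*$. Differentiation therefore gives
$$
X'=-\theta M^*AA^*M-XBB^*X .
$$
Hence
$$
(\Phi^*X\Phi)'=2\operatorname{Re}(\Phi^*XBf)-|B^*X\Phi|^2-\theta|A^*M\Phi|^2\le|f|^2-\theta|A^*M\Phi|^2 .
$$
Since $\Phi(s)=0$ and $X(u)=0$, we obtain $\theta\int_s^u|A^*M\Phi|^2\le\|f\|^2$.

By Cramer's rule, $q_t(\theta)=\det(1+\theta PR)\,A^*M\Phi$ is a vector polynomial in $\theta$ of degree less than $d$. It satisfies $q_t(0)=(Tf)(t)$. Since $1\le\det(1+\theta PR)\le e^\theta$, we have
$$
\theta e^{-2\theta}\int_s^u|q_t(\theta)|^2dt\le\|f\|^2 .
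$$
Multiply by $e^{-\theta}$ and integrate:
$$
\int_s^u\!\int_0^\infty|q_t(\theta)|^2\,\theta e^{-3\theta}\,d\theta\,dt\le\|f\|^2 .
$$

The orthonormal Laguerre polynomials for the weight $\theta e^{-\theta}$ have modulus $\sqrt{k+1}$ at $0$, where $k$ is the degree. By Cauchy–Schwarz and scaling, every polynomial $q$ of degree less than $d$ satisfies
$$
|q(0)|^2\le\frac{9d(d+1)}2\int_0^\infty|q(\theta)|^2\,\theta e^{-3\theta}d\theta .
$$
Thus $\|Tf\|^2\le9d^2\|f\|^2$. ∎

## 3. Proof of Theorem B

(i) The two corners $\mathbf 1_{(t,b)}G\mathbf 1_{(a,t)}$ and $\mathbf 1_{(a,t)}G\mathbf 1_{(t,b)}$ have rank at most $d$ and norm at most $\|G\|$. Their squared Hilbert–Schmidt norms add up to $\gamma(G,t)^2$. This proves the lower bound. For the upper bound, apply Lemma 3 to the lower triangular part of $G$ and to the adjoint of its upper triangular part.

(ii) If $G$ is compact, both corners tend to $0$ in operator norm as $t$ tends to either endpoint. Their ranks are at most $d$, so $\gamma(G,t)\to0$.

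Conversely, let $a<s<u<b$. Then $G-(G_{(a,s)}\oplus0\oplus G_{(u,b)})$ is Hilbert–Schmidt. By (i), the norms of $G_{(a,s)}$ and $G_{(u,b)}$ tend to $0$ as $s\to a$ and $u\to b$. Hence $G$ is compact.

(iii) We use Dirichlet bracketing, in the spirit of the partitions used for Hardy operators in [EEH]. The difference $G_I-G_I^\circ$ has rank at most $2d$. So $G_I^\circ$ is semiseparable of order $3d$, and (i) gives
$$
(6d)^{-1/2}\gamma(G_I^\circ)\le\|G_I^\circ\|\le18d\,\gamma(G_I^\circ).\tag{6}
$$

Let $I_1,\dots,I_n$ be disjoint compact intervals. Take $f\in\operatorname{ran}\Pi_{I_j}$ and $g\in\operatorname{ran}\Pi'_{I_i}$ with $i\ne j$. Depending on the order of the two intervals, $\langle Gf,g\rangle$ equals $\langle\int B_1f,\int A_1g\rangle$ or $\langle\int B_2f,\int A_2g\rangle$. Both vanish. Therefore
$$
\Big(\bigoplus_j\Pi'_{I_j}\Big)\,G\,\Big(\bigoplus_j\Pi_{I_j}\Big)=\bigoplus_jG^\circ_{I_j}.\tag{7}
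$$
It follows that $s_n(G)\ge\min_j\|G_{I_j}^\circ\|$. By (6), $\rho_n\le\sqrt{6d}\,s_n(G)$.

By Lemma 1, at most $n-1$ points meet all compact intervals with $\gamma(G_I^\circ)>\rho_n$. These points split $(a,b)$ into at most $n$ open intervals. Choose a compact subinterval in each, and let $E$ be their union. By (6) and (7), $\mathbf 1_EG\mathbf 1_E$ is the sum of an operator of rank at most $2dn$ and an operator of norm at most $18d\rho_n$. Thus
$$
s_{2dn+1}(\mathbf 1_EG\mathbf 1_E)\le18d\rho_n .
$$

Now let the compact subintervals exhaust the open ones. Then $\mathbf 1_EG\mathbf 1_E\to G$ strongly. The formula
$$
s_k(G)=\sup_{\dim Y=k}\ \inf_{f\in Y,\ \|f\|=1}\|Gf\|
$$
shows that $s_k$ is lower semicontinuous under strong convergence. So the bound passes to $G$. ∎

## 4. Proof of Theorem C

A Volterra kernel has only one nonzero corner, so $w(I)\le\sqrt d\,\|T_I\|$. The lower bound follows from Lemma 2. In particular, $V_w$ is finite. Fix $r>0$ for the upper bound.

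**Step 1: a partition.** The function $x\mapsto\int_a^x|T(x,y)|^2dy$ is locally integrable on $(a,b)$. Its integral over $(u,u')$ bounds $w((s,u'))^2-w((s,u))^2$. So $w((s,u))$ is continuous and nondecreasing in $u$. It tends to $w((s,b))$ as $u\to b$. It tends to $0$ as $u\downarrow s$; for $s=a$ this uses Theorem B(ii).

We can therefore choose successively $a=t_0<t_1<\dots<t_k<t_{k+1}=b$ so that the intervals $I_i=(t_i,t_{i+1})$ satisfy
$$
w(I_i)=1/r\quad(i<k),\qquad w(I_k)\le1/r .
$$
The process stops because $k\le V_w(er)$.

Put $T'=T-\bigoplus_iT_{I_i}$. By Lemma 3, $\|T-T'\|\le3d/r$.

**Step 2: a finite matrix.** Each block row and each block column of $T'$ has rank at most $d$. The first block row and the last block column vanish. Choose orthonormal bases of the ranges of the block rows, and of the orthogonal complements of the kernels of the block columns.

In these bases $T'$ becomes a matrix with at most $dk$ rows and $dk$ columns, and with the same nonzero singular values. This matrix has two properties.

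* An entry whose row belongs to $I_i$ and whose column belongs to $I_j$ vanishes unless $j<i$. Its modulus is at most $w((t_j,t_{i+1}))$. We call $(t_j,t_{i+1})$ the *span* of the entry.
* The submatrix with rows to the right of $t_l$ and columns to the left of $t_l$ has rank at most $d$.

**Step 3: its minors.** Consider a nonsingular $q\times q$ submatrix. Let $e_l$ be the number of its columns to the left of $t_l$ minus the number of its rows to the left of $t_l$. Those columns are linearly independent, so the second property gives $e_l\le d$.

A nonzero term in the expansion of the determinant matches each row with a column in an earlier interval. Make this matching row by row, from left to right. A row in $I_i$ then has at most $e_i\le d$ available columns. So there are at most $d^q\le d^{dk}$ nonzero terms.

In any nonzero term, exactly $e_l$ of the spans contain $t_l$. A span containing $I_i$ contains $t_i$ or $t_{i+1}$. Hence no point lies in more than $2d$ spans. Colouring the spans greedily, in the order of their left endpoints, divides them into at most $2d$ families of disjoint intervals. So the term has modulus at most $r^{-q}\exp(2dV_w(r))$.

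There are at most $4^{dk}$ minors. By Cauchy–Binet, $(s_1(T')\cdots s_q(T'))^2$ is at most the sum of the squared moduli of the $q\times q$ minors. Consequently
$$
N_{T'}(r)=\max_{q\ge0}\log\big(r^qs_1(T')\cdots s_q(T')\big)\le dk\log(2d)+2dV_w(r).
$$

**Step 4: conclusion.** We have $\frac r{3d}s_n(T)\le1+rs_n(T')$ and $\operatorname{rank}T'\le dk$. Therefore
$$
N_T\Big(\frac r{3d}\Big)\le dk\log2+N_{T'}(r)\le d\big(2+\log(4d)\big)V_w(er).
$$
Since $4e^2<30$ and $3e<9$, this gives the upper bound.

The Schatten estimate follows from (5) and the elementary inequalities
$$
\kappa_w(r/e)\le V_w(r)\le\int_0^r\kappa_w(t)\,\frac{dt}t .\qquad∎
$$

## 5. Proof of Theorem A

**Preliminaries.** The kernel vanishes almost everywhere when $x$ or $y$ lies in $\{\mu=0\}$, so we discard that set. If $\mu(b)<\infty$, make a unitary change of variable so that $b<\infty$. Then extend to $(b,\infty)$ by taking $\alpha=0$ and $\beta$ a constant unit vector. This changes neither the singular values, nor $\Delta$, nor the sums in (2).

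We may thus assume $\mu(b)=\infty$. Then $\int_{\hat J}|\beta|^2=|J|$, and
$$
\Delta(J)^2=|J|\min_{c\in\mathbb C}\int_{\hat J}|\alpha-c\beta|^2 .\tag{8}
$$
Let $c_J$ be the minimizer. For overlapping intervals, the triangle inequality on $\hat J\cap\hat K$ gives
$$
|c_J-c_K|\,|J\cap K|^{1/2}\le\Delta(J)|J|^{-1/2}+\Delta(K)|K|^{-1/2}.\tag{9}
$$
Also $|c_J|^2\le|J|^{-1}\int_{\hat J}|\alpha|^2$. So $c_J\to0$ when $J$ moves to infinity with $|J|\ge1$.

We use the bilinear pairing $[f,g]=\int g^Tf$ and write $\Phi_f(x)=\int_0^x\beta^Tf$. For compactly supported $f,g$,
$$
[Gf,g]=\int\big(g^T\alpha\,\Phi_f+f^T\alpha\,\Phi_g\big).\tag{10}
$$

Put $\Lambda(x,y)=\alpha(x)\beta(y)^T-\beta(x)\alpha(y)^T$. Then
$$
G(x,y)=\Lambda(x,y)\mathbf 1_{y<x}+\beta(x)\alpha(y)^T.\tag{11}
$$
The kernel $\Lambda$ is unchanged when $\alpha$ is replaced by $\alpha-c_J\beta$, which is orthogonal to $\beta$ in $L^2(\hat J)$. So on $\hat J\times\hat J$ it has rank at most two, with two singular values equal to $\Delta(J)$.

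Let $K_J$ be the Volterra operator on $L^2(\hat J)$ with kernel $\Lambda\mathbf 1_{y<x}$. Subtracting its transpose gives the kernel $\Lambda$. Hence
$$
\|K_J\|\ge\Delta(J)/2.\tag{12}
$$

**Step 1: the operators $K_J$ factor through $G$.** Let $J^-$ and $J^+$ be the intervals of length $|J|/8$ adjoining $J$ on the left and on the right. We claim that if finitely many intervals $J_j^-\cup J_j\cup J_j^+$ are disjoint and relatively compact in $(0,\infty)$, and $G$ is bounded, then
$$
s_n\Big(\bigoplus_jK_{J_j}\Big)\le9\,s_n(G)\qquad(n\ge1).\tag{13}
$$

For $f,g\in L^2(\hat J)$ put
$$
\tilde f=f-\frac{\int\beta^Tf}{|J^+|}\,\bar\beta\,\mathbf 1_{\hat J^+},\qquad
\tilde g=g-\frac{\int\beta^Tg}{|J^-|}\,\bar\beta\,\mathbf 1_{\hat J^-}.
$$
Then $\|\tilde f\|\le3\|f\|$, $\|\tilde g\|\le3\|g\|$ and $\int\beta^T\tilde f=\int\beta^T\tilde g=0$.

If $f$ and $g$ come from different intervals $J_j$, then $[G\tilde f,\tilde g]=0$ by (10). If they come from the same interval $J$, the last term of (11) contributes zero. In the first term, the conditions $\tilde f(y)\ne0$, $\tilde g(x)\ne0$ and $y<x$ force $x,y\in\hat J$. Hence $[G\tilde f,\tilde g]=[K_Jf,g]$.

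So $\bigoplus_jK_{J_j}=YGZ$ with $\|Y\|,\|Z\|\le3$, which proves (13). Together with (12), it gives
$$
\delta_n\le18\,s_n(G).
$$

**Step 2: a local upper bound.** Let $I=(s,u)$ with $0\le s<u\le\infty$. Suppose $\Delta(J)\le\lambda$ for every open interval $J$ with $3J\subset I$. Let $f,g$ be compactly supported, with $\Phi_f,\Phi_g$ vanishing at the left end of $\hat I$, and also at its right end if $u<\infty$. We claim that
$$
\Big|\int_{\hat I}\big(g^T\alpha\,\Phi_f+f^T\alpha\,\Phi_g\big)\Big|\le C\lambda\|f\|_{L^2(\hat I)}\|g\|_{L^2(\hat I)}.\tag{14}
$$

If $u<\infty$, let $\tau_k=(2/3)^k|I|/3$ for $k\ge0$. If $u=\infty$, let $\tau_k=(2/3)^k$ for $k\in\mathbb Z$. The intervals $J_k=(s+\tau_k,s+2\tau_k)$ satisfy $3J_k\subset I$ and $|J_k\cap J_{k+1}|=\tau_k/3$. By (9),
$$
|c_{J_k}-c_{J_{k+1}}|\le C\lambda/\tau_k .
$$

If $u<\infty$, put $c=c_{J_0}$; here $J_0$ is the middle third of $I$. If $u=\infty$, put $c=0=\lim_{k\to-\infty}c_{J_k}$. Summing a geometric series gives $|c_{J_k}-c|\le C\lambda/\tau_k$. By (8),
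$$
\int_{\hat J_k}|\alpha-c\beta|^2\le C\lambda^2/\tau_k .
$$

Let $I'=\bigcup_kJ_k$. This is the left two thirds of $I$, or all of $I$ if $u=\infty$. Summing again, for every $\tau>0$,
$$
\tau\int_{\hat I'\cap\{\mu\ge s+\tau\}}|\alpha-c\beta|^2\le C\lambda^2 .
$$
Lemma 3 with $d=1$ now gives
$$
\|(\alpha-c\beta)\Phi_f\|_{L^2(\hat I')}\le C\lambda\|f\|_{L^2(\hat I)},
$$
and likewise for $g$. When $u<\infty$, the reflected argument treats the right two thirds of $I$, with the same $c$.

Finally, replacing $\alpha$ by $\alpha-c\beta$ changes the integral in (14) by $c\int_{\hat I}(\Phi_f\Phi_g)'=0$. So (14) follows from Cauchy–Schwarz.

**Step 3: completion of (i).** Suppose $\delta_n<\infty$. Consider the closed triples $\overline{3J}\subset(0,\infty)$ of the open intervals with $\Delta(J)>\delta_n$. By Lemma 1, at most $n-1$ points $t_j$ meet them all. Each complementary interval satisfies the hypothesis of Step 2 with $\lambda=\delta_n$. (If $3J$ reaches an end of that interval, approximate $J$ from inside.)

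Let $E$ consist of the $f\in L^2$ for which $\Phi_f=0$ on each level set $\{\mu=t_j\}$. The function $\Phi_f$ is constant on a level set, so $E$ is closed and has codimension at most $n-1$. Compactly supported functions are therefore dense in $E$.

For such $f,g\in E$, the level sets contribute nothing to (10). Summing (14) over the complementary intervals gives
$$
|[Gf,g]|\le C\delta_n\|f\|\,\|g\| .
$$
For $n=1$ this proves boundedness. In general it shows that $G$ is within $C\delta_n$ of an operator of rank at most $2n-2$. Hence $s_{2n-1}(G)\le C\delta_n$.

**Step 4: the upper bound in (ii).** Write $x_k=2^{k/2}\|\alpha\|_{L^2(\hat W_k)}$. Let $J_\ell$ and $J_r$ be the left and right halves of $J$. By (1) and (11), almost everywhere,
$$
\begin{aligned}
G(x,y)={}&\sum_k\alpha(x)\beta(y)^T\,\mathbf 1_{\{\mu(x)\in W_k,\ \mu(y)<2^k\}}
+\sum_k\beta(x)\alpha(y)^T\,\mathbf 1_{\{\mu(x)<2^{k+1},\ \mu(y)\in W_k\}}\\
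&+\sum_{J\in\mathcal D}\Lambda(x,y)\,\mathbf 1_{\{\mu(x)\in J_r,\ \mu(y)\in J_\ell\}} .
\end{aligned}
$$
Here we used that $\Lambda=0$ almost everywhere on $\{\mu(x)=\mu(y)\}$, because $\beta$ vanishes almost everywhere on each level set of $\mu$.

The terms of the first two sums have rank at most one and norm at most $\sqrt2\,x_k$. The terms of the third have rank at most two and norm at most $\Delta(J)$. For $p\le1$, $\|\cdot\|_p^p$ is subadditive. This gives the upper bound in (2).

**Step 5: the lower bound in (ii).** Let $G\in S_p$. Put $U_k=[2^k,2^{k+2})$ and $T_k=K_{U_k}$. Apply (13) to the intervals $U_k$, with $k$ in each residue class modulo $4$. This gives
$$
\sum_k\|T_k\|_p^p\le4\cdot9^p\|G\|_p^p.\tag{15}
$$

By (9),
$$
|c_{U_k}-c_{U_{k+1}}|\le C2^{-k}\big(\Delta(U_k)+\Delta(U_{k+1})\big).
$$
Since $c_{U_k}\to0$ as $k\to\infty$, we get
$$
x_k\le\Delta(U_k)+2^k|c_{U_k}|\le C\sum_{j\ge k}2^{k-j}\Delta(U_j).
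$$
By (12), $\Delta(U_j)\le2\|T_j\|$. So (15) yields $\sum_kx_k^p\le C_p\|G\|_p^p$.

It remains to bound the dyadic sum. By (8), $\Delta(J)^2/|J|$ increases with $J$. Hence $\Delta(J')\le\Delta(J)/\sqrt2$ for dyadic intervals $J'\subsetneq J$. For each $\lambda>0$, the dyadic intervals $J\subset W_k$ with
$$
\lambda<\Delta(J)\le\sqrt2\,\lambda
$$
are therefore pairwise disjoint.

Each $K_J$ is a diagonal block of $T_k$. By (12) and Lemma 2, the number of these intervals is at most $N_{T_k}(2e/\lambda)$. Multiply by $\lambda^{p-1}$, integrate, and use (5):
$$
\frac{1-2^{-p/2}}p\sum_{J\in\mathcal D,\ J\subset W_k}\Delta(J)^p\le\int_0^\infty N_{T_k}(2e/\lambda)\,\lambda^{p-1}d\lambda=\frac{(2e)^p}{p^2}\|T_k\|_p^p .
$$
Every $J\in\mathcal D$ lies in exactly one $W_k$. Summing over $k$ and using (15) completes the proof. ∎

## 6. Proof of Theorem D

Identify $L^2(H)$, through $y\mapsto H^{1/2}y$, with
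$$
\mathcal H=\{f\in L^2:\ f(x)\in\operatorname{ran}H(x)\text{ a.e.}\}.
$$
The maximal relation $\mathcal T_{\max}$ consists of the pairs $(H^{1/2}y,h)\in\mathcal H^2$ with $y$ locally absolutely continuous and $y'=\mathsf JH^{1/2}h$. The minimal relation $\mathcal T_{\min}$ is the closure of the set of such pairs with compactly supported $y$. We use the standard identity $\mathcal T_{\min}^*=\mathcal T_{\max}$ [LM]. A self-adjoint realization is a self-adjoint restriction of $\mathcal T_{\max}$.

By definiteness, a pair determines $y$, and $y(0)$ depends continuously on the pair. Thus $y(0)=0$ on $\mathcal T_{\min}$, and $\ker\mathcal T_{\min}=\{0\}$.

**Sufficiency in (i), and (ii).** Suppose $H_{11}\in L^1$, that is, $A\in L^2$. For $h\in\mathcal H$, the solution of $y'=\mathsf JH^{1/2}h$ with $y_1(0)=y_2(b)=0$ is
$$
y_1(x)=-\int_0^xBh,\qquad y_2(x)=-\int_x^bAh .
$$
It satisfies $H^{1/2}y=-Gh$, with $G$ as in (4). Moreover,
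$$
\gamma(G,t)^2=2\operatorname{tr}\Big(\int_t^bH_{11}\cdot\int_0^tH_{22}\Big).
$$
By Theorem B(ii), condition (3) is equivalent to compactness of $G$. When it holds, $\{(-Gh,h):h\in\mathcal H\}$ is a self-adjoint restriction of $\mathcal T_{\max}$ with compact inverse $-G$. This proves sufficiency and (ii).

**Necessity in (i).** Suppose some self-adjoint realization has compact resolvent. Then $(f,h)\mapsto f$ is compact on its graph, and hence on $\mathcal T_{\min}$. The injective map $(f,h)\mapsto h$ is consequently bounded below on $\mathcal T_{\min}$. So $\mathcal T_{\min}^{-1}$ is a compact operator on the closed subspace
$$
\operatorname{ran}\mathcal T_{\min}=(\ker\mathcal T_{\max})^\perp=\{H^{1/2}\xi:\xi\in\mathcal N\}^\perp,\qquad\mathcal N=\Big\{\xi\in\mathbb C^{2d}:\int_0^b\xi^*H\xi<\infty\Big\}.
$$

Let $v$ satisfy $\xi^*\mathsf Jv=0$ for all $\xi\in\mathcal N$. Choose $t$ such that $\Omega=\int_0^tH$ is invertible, and put
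$$
h=\mathbf 1_{(0,t)}H^{1/2}\Omega^{-1}\mathsf J^{-1}v .
$$
Then $\langle h,H^{1/2}\xi\rangle=\xi^*\mathsf J^{-1}v=0$ for $\xi\in\mathcal N$, so $h\in\operatorname{ran}\mathcal T_{\min}$. The corresponding solution is $y(x)=\int_0^x\mathsf JH^{1/2}h$, which equals $v$ for $x\ge t$. Hence $v\in\mathcal N$.

So the $\mathsf J$-orthogonal complement of $\mathcal N$ is contained in $\mathcal N$, and is therefore neutral. The Hermitian form $i\mathsf J$ has signature $(d,d)$, so this complement extends to a neutral subspace $\mathcal L$ of dimension $d$. Taking $\mathsf J$-orthogonal complements gives $\mathcal L\subset\mathcal N$. By Witt's theorem, some $S$ with $S^*\mathsf JS=\mathsf J$ maps $\mathbb C^d\oplus0$ onto $\mathcal L$. Then $(S^*HS)_{11}\in L^1$.

Now assume $H_{11}\in L^1$. The map $G:L^2\to L^2_{\rm loc}$ is continuous. The identity $f=-Gh$ holds for pairs $(f,h)$ with compactly supported $y$, and hence on all of $\mathcal T_{\min}$. Thus $G$ is compact on $\operatorname{ran}\mathcal T_{\min}$, which has finite codimension in $\mathcal H$.

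This subspace has a complement spanned by compactly supported functions, and $G$ maps these into $L^2$ because $A\in L^2$. Also $G$ vanishes on $\mathcal H^\perp$. So $G$ is compact, and (3) follows.

**(iii)** We have $G=T+T^*$, where $T$ has kernel $A(x)^*B(y)\mathbf 1_{y<x}$. The operator $T$ is compact by Theorem B(ii). Triangular truncation is bounded on $S_p$ for $1<p<\infty$, by Matsaev's theorem [GK, Ch. III]. Hence $G\in S_p$ if and only if $T\in S_p$. Since $w(I)=\gamma(T_I)$, Theorem C applies.

**(iv)** Now $B\in L^2$ as well. Subtract from $G$ the kernel $B(x)^*A(y)$, which has rank at most $d$. What remains is the Volterra operator $T$ of order $2d$ with kernel
$$
H(x)^{1/2}\mathsf J^*H(y)^{1/2}\,\mathbf 1_{y<x}.
$$
So $G$ and $T$ belong to the same Schatten classes, and $N_G(r)=N_T(r)+O(\log r)$.

The operator $T_I-T_I^*$ has kernel $H(x)^{1/2}\mathsf J^*H(y)^{1/2}$ on $I\times I$. Its rank is at most $2d$, and its Hilbert–Schmidt norm is $w(I)$. By Lemma 3,
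$$
\gamma(T_I)\le w(I)\le2\sqrt{2d}\,\|T_I\|\le12d\sqrt{2d}\,\gamma(T_I).
$$
Both assertions now follow from Theorem C. ∎
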